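# The exact score of INFLUENCE on segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine both optimal scores of the game INFLUENCE on every alternating path. From 31 vertices on, the pair of scores is periodic with least period 40. This proves the three conjectures of Duchêne, Gonzalez, Parreau, Rémila and Solal. We also determine the scores of all alternating cycles and of all disjoint unions of alternating paths of even order. No step uses a computer.

## 1. Introduction

We consider INFLUENCE on a properly black-and-white coloured bipartite graph, with all arcs directed from black to white. Left chooses a black vertex and Right chooses a white vertex. The chosen vertex and its neighbours are removed, and the mover scores one point for each. Isolated vertices are credited to their owner at once. Let $Ls(G)$ and $Rs(G)$ be Left's total minus Right's total under optimal play, when Left, respectively Right, starts.

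The *segment* $S_n$ is the alternating path on $n$ vertices, with white ends if $n$ is odd.

### Previous results

The main theorem of Duchêne, Gonzalez, Parreau, Rémila and Solal [1, Theorem 20] states that, for $n\ge2$:

- if $n$ is even, then $Ls(S_n)=-Rs(S_n)\in\{2,4\}$;
- if $n$ is odd, then $Ls(S_n)\in\{1,3\}$ and $Rs(S_n)\in\{-1,-3,-5\}$;
- if $n\equiv3\pmod 4$, then $Ls(S_n)=3$.

They computed the scores for $n\le80$ and made three conjectures:

1. both score sequences are ultimately periodic;
2. $Ls(S_n)=1$ for $n\equiv1\pmod4$, $n\ge5$;
3. $Ls(S_n)=2$ for $n\equiv0\pmod4$, $n>4$.

They also asked whether $n=30$ is the last order with scores $(4,-4)$.

Duchêne, Oijid and Parreau [2] refined the results on unions of segments using means and temperatures, and proved the game PSPACE-complete on bipartite graphs. To my recollection, their extended computations already suggested the period 40, so I claim the proof of this period and not its discovery. I know of no earlier proof of any of the three conjectures.

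### New results

**Theorem 1.** For every $n\ge2$, the pair $(Ls(S_n),Rs(S_n))$ is as follows.

| Order | Usual value | All exceptions |
|---|---|---|
| $n$ even | $(2,-2)$ | $(4,-4)$ for $n\in\{4,14,22,30\}$ |
| $n\equiv1\pmod4$ | $(1,-3)$ | $(1,-5)$ for $n\in\{5,21,29\}$ and for $n\equiv37\pmod{40}$ |
| $n\equiv3\pmod4$ | $(3,-3)$ | $(3,-1)$ for $n\in\{7,11\}$ |

Thus all three conjectures hold, and the question has a positive answer. The value $Rs(S_{77})=-5$, which broke the pattern observed in [1], belongs to an infinite family.

For unions we need some notation. Finite sets of positive integers are added by symmetric difference. Put $[0]=\emptyset$, $[k]=\{k\}$ for $k\ge1$, and $[k_1,\dots,k_r]=[k_1]+\dots+[k_r]$. Define

$$\alpha_n=[n-3,n]\ \ (n\ge3),\qquad \beta_n=[1,n-4,n]\ \ (n\ge4),\qquad \gamma_n=[2,n-5,n]\ \ (n\ge5),$$

and four families indexed by $\mathbb Z/4$:

$$\begin{aligned}
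F_0&=\{[n-1,n]:n\ge1\}, & F_1&=\{\emptyset\}\cup\{[1,n-5,n]:n\ge5\},\\
F_2&=\{\text{all }\alpha_n,\beta_n,\gamma_n\}, & F_3&=\{[n-2,n]:n\ge2\}.
\end{aligned}$$

**Theorem 2.** Let $G$ be a disjoint union of segments of even orders $n_1,\dots,n_r$. Put $K=[\lfloor n_1/4\rfloor,\dots,\lfloor n_r/4\rfloor]$, and let $z\in\{0,2\}$ be $\sum n_i$ modulo 4. Then

$$Ls(G)=-Rs(G)=\begin{cases}0&\text{if }K=\emptyset\text{ and }z=0,\\ 4&\text{if }K\in F_z,\\ 2&\text{otherwise.}\end{cases}$$

**Corollary 3.** The alternating cycle of even order $n\ge6$ has $Ls=2$ if $4\mid n$, and $Ls=0$ otherwise.

For cycles the new case is $4\mid n$, where [1] gives $Ls\in\{0,2\}$.

Sections 3 and 4 replace segments by a simpler game on a quarter as many cells. Section 5 solves a class of positions of that game. Section 6 gives two strategies that work modulo 5, and Section 7 reads off the scores.

## 2. Background

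From now on write $L,R$ for $Ls,Rs$. A *game* is either a number (the final score) or $\{G^L\mid G^R\}$, with finite nonempty sets of options. For a number, $L$ and $R$ equal that number. Otherwise $L(G)=\max R(G^L)$ and $R(G)=\min L(G^R)$. The game is a *Milnor game* if $L\ge R$ at all of its subpositions.

We use the following standard facts (Milnor [3]; see [2, Section 2]). Write $G\ge H$ if $R(G-H)\ge0$, and $G=H$ if $G\ge H\ge G$. Milnor games then form a partially ordered abelian group under disjunctive sum. The functions $L,R$ are order-preserving, and $L(-G)=-R(G)$.

**Comparison principle.** Let $G,H$ be non-terminal Milnor games. If each $G^L$ is at most some $H^L$, and each $H^R$ is at least some $G^R$, then $G\le H$. Indeed, Left can answer every Right move in $H-G$ by moving to a game $\ge0$. In particular, dominated options may be deleted.

We use two results about INFLUENCE.

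- Its positions are Milnor games [1, Corollary 12].
- In any position, if playing $v$ removes or isolates another vertex $v'$ of the mover's colour, then $v$ gives the mover at least as good a final score as $v'$ [1, Corollary 13].

The second result gives domination in the order above. For example, let $G_v,G_{v'}$ be the corresponding Left options, including the points scored. Applying the result in $G-G_{v'}$ gives $R(G_v-G_{v'})\ge R(G_{v'}-G_{v'})=0$.

## 3. An auxiliary game

Let $t=\{1\mid-1\}$, so that $t=-t$. Define *pieces* $A_k,P_k,N_k$ by $A_0=P_0=N_0=0$ and, for $k\ge1$,

$$\begin{aligned}
A_k&=\{2+P_i+A_j\ \mid\ -2+N_i+A_j\},\\
P_k&=\{2+P_i+P_j\ \mid\ -2+A_i+A_j+t\},\\
N_k&=\{2+A_i+A_j+t\ \mid\ -2+N_i+N_j\},
\end{aligned}$$

where $i,j\ge0$ range over $i+j=k-1$. Thus $-A_k=A_k$ and $-P_k=N_k$.

A *position* now means a finite sum of pieces and copies of $t$. Its *weight* is the sum of the indices of its pieces. A move in a piece is *regular*. It scores 2 for the mover and lowers the weight by 1. When we say that a move *leads to* a position, or write $X\to X'$, we omit the points scored.

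**Lemma 4.** At even weight, $L\in\{0,1\}$ and $R\in\{-1,0\}$. At odd weight, $L\in\{1,2\}$ and $R\in\{-2,-1\}$. In particular, positions are Milnor games.

*Proof.* Induct on the length of the game. Weight zero is clear, and by symmetry it suffices to treat $L$. At positive even weight, both a regular move and a move in $t$ give 0 or 1. At odd weight, a regular move gives 1 or 2, and a move in $t$ gives at most 0. ∎

**Lemma 5.** Let $H$ be a position of positive weight. Let $H^\circ$ be the game whose options are the regular options of $H$. Then $H^\circ=H$.

*Proof.* We first show that for every piece $X$ and every Left move $X\to X'$,

$$R(X'-X+t)\ge-1.\tag{1}$$

Picture a piece of index $k$ as a row of $k$ free cells between two end cells that already have owners. Left owns both ends in $P_k$, Right owns both in $N_k$, and each owns one in $A_k$. A regular move claims a free cell.

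Count the changes of owner along the row, skipping free cells. A move that creates a $t$ increases this count by 2, and every other regular move preserves it. So the number of copies of $t$ created in a row depends only on its final ownership pattern. It is unchanged if all owners are reversed.

Pair the corresponding cells of $X$ and $-X$. After $X\to X'$, exactly one pair consists of a Left cell and a free cell. Call this free cell *lone*. Left plays as follows.

- If Right claims a cell of an entirely free pair, she claims its partner.
- If Right claims the lone cell, she claims a cell of an entirely free pair, if one remains.

Suppose that Right plays in a $t$ while free cells remain. The earlier regular moves have net score zero, and Left now moves at odd weight. By Lemma 4 the result is at least $-1+1=0$.

Otherwise Right claims the last cell, and the regular moves have net score $-2$. The two rows end with opposite patterns, so an odd number of copies of $t$ is present. Left moves next, and the result is $-1$. This proves (1).

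By Lemma 4, $L(H^\circ)\ge0\ge R(H^\circ)$, so $H^\circ$ is a Milnor game. Let Right start in $H-H^\circ$. Unless he plays in a $t$ of $H$, Left copies his move and reaches 0. If he does play in a $t$, Left makes a move $X\to X'$ in $-H^\circ$. The resulting game equals $-1+2+(X'-X+t)$, which is $\ge0$ by (1). Hence $H\ge H^\circ$. Applying this to $-H$ gives equality. ∎

Call a position *winning* if $L\ge2$. Positions of weight zero are not winning, and $t\not\ge0$. At positive weight, Lemma 5 gives two rules that we use throughout:

- $G$ is winning if and only if some regular Left move leads to a position $\ge0$;
- $G\ge0$ if and only if every regular Right move leads to a winning position.

**Lemma 6.** Write $x=P_1$. Then

$$N_1=x+t,\qquad 2x=t,\qquad P_2=N_2=t,\qquad P_3=N_3=A_1+t,$$

$$P_4+A_2+t\ge0,\qquad P_4+A_1+x\ge0.$$

*Proof.* By Lemma 5, $x+t=\{2+t\mid-2\}=N_1=-x$, so $2x=t$. The positions $x$ and $A_k+A_{k-1}$ are winning, since Left can move to 0. This includes $A_1$.

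Right's regular moves in $P_2+t$ and $N_2+t$ lead to $A_1$ and $x$ respectively. So both positions are $\ge0$. They are negatives of each other, so both are 0.

In $P_3+A_1+t$, Right's regular moves lead to $A_2+A_1$, $A_1$ or $P_3+t$. In $N_3+A_1+t$, they lead to $A_1$ or $N_3+t$. All of these are winning, using $P_3\to P_2$ and $N_3\to2A_1+t$. Again both positions are 0.

The following four positions are winning, because the indicated move leads to 0:

| Position | Left's move |
|---|---|
| $P_4+A_1+t$ | $P_4\to P_3$ |
| $P_4+x$ | $P_4\to P_1+P_2$ |
| $A_3+A_1+x+t$ | $A_3\to P_1+A_1$ |
| $A_2+x+t$ | $A_2\to P_1$ |

They are exactly the results of Right's regular moves in $P_4+A_1+x$. His regular moves in $P_4+A_2+t$ lead to one of the first two, to $A_3+A_2$, or to $A_1$. This proves both inequalities. ∎

## 4. Reduction of segments

For an INFLUENCE graph $G$, let $\Delta$ be the number of black vertices minus the number of white vertices. Normalise the game by replacing each final score $s$ with $(s-\Delta)/2$. Let $Z_n$ be the normalised alternating path of order $n$, with **black** ends if $n$ is odd. Then

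$$(L(S_n),R(S_n))=\begin{cases}(2L(Z_n),\,2R(Z_n))&n\text{ even},\\ (-1-2R(Z_n),\,-1-2L(Z_n))&n\text{ odd}.\end{cases}\tag{2}$$

Directly, $Z_0=Z_1=0$, $Z_2=t$ and $Z_3=\{1\mid-2\}$.

For $n\ge4$, a move at an end vertex is dominated by the move at the third vertex from that end, which isolates it. A Left move at an interior vertex removes three vertices and increases $\Delta$ by 1, so its normalised gain is 2. The same holds symmetrically for Right. Hence, with $p,q\ge0$ and $p+q=n-3$:

- for even $n$, the Left options of $Z_n$ are $2+Z_p+Z_q$ with $p$ odd and $q$ even, and the Right options are their negatives;
- for odd $n$, the Left options are $2+Z_p+Z_q$ with $p,q$ odd, and the Right options are $-2+Z_p+Z_q$ with $p,q$ even.

**Proposition 7.** Put $Q_k=Z_{4k+3}$. For all $k\ge0$,

$$Z_{4k}=A_k,\quad Z_{4k+1}=P_k,\quad Z_{4k+2}=A_k+t,\quad Q_k\le P_k+t,\quad Q_k\le P_{k+1}+t.$$

*Proof.* For $k=0$ the equalities are clear. The comparison principle gives $Q_0\le t$ and $Q_0\le\{2+t\mid-2\}=P_1+t$.

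Let $k\ge1$, and induct on the order of the path. Omitting the gain 2, the Left options are as follows.

| Game | Main options ($i+j=k-1$) | Other options |
|---|---|---|
| $Z_{4k}$ | $P_i+A_j$ | $Q_i+A_j+t\le P_{i+1}+A_j$, with $i+j=k-2$ |
| $Z_{4k+1}$ | $P_i+P_j$ | $Q_i+Q_j\le P_{i+1}+P_j$, with $i+j=k-2$ |
| $Z_{4k+2}$ | $P_i+A_j+t$ | $Q_i+A_j\le P_i+A_j+t$, with $i+j=k-1$ |

Each option in the last column is dominated by a main option. For even orders, Right's options follow by symmetry. In $Z_{4k+1}$ they are $-2+A_i+A_j+t$ with $i+j=k-1$. The three equalities follow, using Lemma 5 for $A_k+t$.

The options of $Q_k$ are

$$Q_k=\bigl\{\,2+P_i+Q_j\ \ (i+j=k-1)\ \bigm|\ -2+A_i+A_j\ \ (i+j\in\{k-1,k\})\,\bigr\}.\tag{3}$$

Each Left option is at most both $2+P_i+P_j+t$ and $2+P_i+P_{j+1}+t$. The Right options include all regular Right options of $P_k+t$ and of $P_{k+1}+t$. Lemma 5 and the comparison principle give both inequalities. ∎

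## 5. Positions with at most one large $P$

For a finite set $K$ of positive integers and $z\in\mathbb Z/4$, define the *word*

$$\langle K,z\rangle=\sum_{k\in K}A_k+zx,$$

where $zx$ is represented by $0,\ x,\ t,\ x+t$ for $z=0,1,2,3$. Words add coordinatewise, since $2A_k=0$ and $2x=t$. By Lemma 6,

$$P_1=\langle\emptyset,1\rangle,\quad N_1=\langle\emptyset,3\rangle,\quad P_2=N_2=\langle\emptyset,2\rangle,\quad P_3=N_3=\langle[1],2\rangle.$$

We make these replacements and cancellations freely. They never increase the weight or change its parity.

**Proposition 8.**

(a) $\langle K,z\rangle\ge0$ if and only if $(K,z)=(\emptyset,0)$.

(b) $P_4+\langle K,z\rangle\ge0$ if and only if $(K,z)$ is $([2],2)$ or $([1],1)$.

(c) If $i\ge5$, then $P_i+\langle K,z\rangle\not\ge0$.

(d) $\langle K,z\rangle$ is winning if and only if $K\in F_z$.

Note that (a)–(c) imply, for every $i\ge0$,

$$P_i+\langle K,z\rangle\ge0\ \Longrightarrow\ K\subseteq\{1,2\}.\tag{4}$$

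*Proof.* Put $\max\emptyset=0$. The *gap* of a nonempty set is its maximum minus the maximum of its other elements. From the definitions:

- members of $F_0$ have gap 1, and members of $F_3$ have gap 2;
- members of $F_2$ have gap at least 3, and nonempty members of $F_1$ have gap at least 4;
- in each of $F_0,F_1,F_3$, a member is determined by its maximum;
- the members of $F_2$ with maximum $n$ are those of $\alpha_n,\beta_n,\gamma_n$ that are defined.

We prove (a)–(d) together, by induction on the weight of the position concerned. So (a)–(d) and (4) are available after any regular move.

**Proof of (d).** By (a), a Left move in $x$ succeeds exactly when $(K,z)=(\emptyset,1)$. A move $A_n\to P_i+A_{n-i-1}$ succeeds exactly when

$$P_i+\langle K+[n-i-1,n],z\rangle\ge0.$$

By (a)–(c), this holds precisely in the following cases.

| $i$ | $(K,z)$ |
|---|---|
| 0 | $([n-1,n],0)$ |
| 1 | $([n-2,n],3)$ |
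| 2 | $(\alpha_n,2)$ |
| 3 | $(\beta_n,2)$ |
| 4 | $(\gamma_n,2)$ or $([1,n-5,n],1)$ |

In each case $n\in K$, so the move is available. This proves (d).

**Proof of (a).** Suppose $W=\langle K,z\rangle\ge0$. Since $4W=0$, also $-W=3W\ge0$. Thus $W=0$ and $zt=2W=0$, so $z$ is even. If $K=\emptyset$, then $z=0$.

Otherwise let $n=\max K$ and $J=K+[n]$. Right's moves $A_n\to N_r+A_{n-1-r}$ for $r=0,1,2$, whenever available, give

$$J_1:=J+[n-1]\in F_z,\qquad J_2:=J+[n-2]\in F_{z+3},\qquad J_3:=J+[n-3]\in F_{z+2}.$$

These sets have maximum less than $n$. For $z=0$, the three conditions successively force $n\ge2$, $n\ge3$ and $n\ge4$. For $z=2$, the first already forces $n\ge4$. So all three moves are available. There are four cases.

- *$z=0$ and $n-1\notin J$.* Then $J_1=[n-2,n-1]$, so $J_2=\emptyset\notin F_3$.
- *$z=0$ and $n-1\in J$.* Then $J_2=[n-3,n-1]$, so $J_3=[n-2,n-1]\notin F_2$.
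- *$z=2$ and $n-1\in J$.* Then $J_3=[n-2,n-1]$, so $J_2=[n-3,n-1]\notin F_1$.
- *$z=2$ and $n-1\notin J$.* The gap of $J_1$ gives $\max J\le n-4$. Then $J_3=[n-4,n-3]$, so $J_2=[n-4,n-2]\notin F_1$.

Each case is a contradiction.

**Proof of (b) and (c).** Sufficiency in (b) is Lemma 6. Suppose $P_{m+1}+\langle K,z\rangle\ge0$ with $m\ge3$. Put $\zeta=z+2$ and $n=\max K$. Right's moves in $P_{m+1}$ give

$$K_u:=K+[u,m-u]\in F_\zeta\qquad(0\le u\le m/2).$$

These sets are pairwise distinct.

*Case 1: $n>m$.* All the $K_u$ have maximum $n$. Hence $\zeta=2$, and there are at most three of them, so $m\le5$. The three-element set $K_0+K_1=[1,m-1,m]$ must be one of

$$\alpha_n+\beta_n=[1,n-4,n-3],\quad \alpha_n+\gamma_n=[2,n-5,n-3],\quad \beta_n+\gamma_n=[1,2,n-5,n-4].$$

The third never has three elements. The second contains 1 only for $n=6$, and then $\gamma_n=\beta_n$. Therefore $n=m+3$ and $\{K_0,K_1\}=\{\alpha_n,\beta_n\}$.

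For $m=3$ this gives $K=[6]$ or $K=[1,2,3,6]$. For $m=4,5$ we must also have $K_2=\gamma_n$, which gives $K=[m+3]$. The candidates are

$$P_4+A_6,\qquad P_4+\langle[1,2,3,6],0\rangle,\qquad P_5+A_7,\qquad P_6+A_8.$$

*Case 2: $m=3$ and $n\le3$.* One of $K_0,K_1$ has maximum 3. It is $[2,3]\in F_0$, $[3]\in F_2$ or $[1,3]\in F_3$. The other is then $[1]$, $[1,2]$ or $[2]$ respectively. Since $[1,2]\notin F_2$, we obtain the two positions in (b) and the two further candidates

$$P_4+\langle[1,3],2\rangle,\qquad P_4+\langle[2,3],1\rangle.$$

*Case 3: $n=m\ge4$.* The distinct sets $K_1,K_2$ both have maximum $m$, so they lie in $F_2$. Their gaps show that neither contains $m-1$. But $K_1+K_2=[1,2,m-2,m-1]$ contains $m-1$, a contradiction.

*Case 4: $m\ge4$ and $n<m$.* Now $K_0=K+[m]$ is a member of $F_\zeta$ with maximum $m$. The table lists all possibilities for $K$, using $\beta_4=\alpha_4$, $\gamma_5=\alpha_5$ and $\gamma_6=\beta_6$. Each gives a contradiction.

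| $\zeta$ | $K$ | Range | A set not in $F_\zeta$ |
|---|---|---|---|
| 0 | $[m-1]$ | $m\ge4$ | $K_2=[2,m-2,m-1]$ |
| 3 | $[m-2]$ | $m\ge4$ | $K_1=[1,m-2,m-1]$ |
| 1 | $[1,m-5]$ | $m\ge5$, $m\ne6$ | $K_1=[m-5,m-1]$ |
| 1 | $\emptyset$ | $m=6$ | $K_2=[2,4]$ |
| 2 | $[1]$ | $m=4$ | $K_2=[1]$ |
| 2 | $[m-3]$ | $m\ge5$ | $K_1=[1,m-3,m-1]$ |
| 2 | $[1,m-4]$ | $m\ge5$, $m\ne6$ | $K_2=[1,2,m-4,m-2]$ |
| 2 | $[1,2]$ | $m=6$ | $K_3=[1,2]$ |
| 2 | $[2,m-5]$ | $m\ge7$ | $K_1=[1,2,m-5,m-1]$ |

It remains to exclude the six candidates. For each we give a Right move to a position that is not winning.

1. From $P_5+A_7$, play $A_7\to N_2+A_4$. From $P_6+A_8$, play $A_8\to N_3+A_4$. The results are $P_5+\langle[4],2\rangle$ and $P_6+\langle[1,4],2\rangle$. A Left move in the word leaves a word, so it fails by (c). A move in $P_5$ or $P_6$ gives $P_u+P_v$ with $u\le2$, and fails by (4).

2. From $P_4+\langle[1,2,3,6],0\rangle$, play $A_6\to N_1+A_4$, reaching $P_4+\langle[1,2,3,4],3\rangle$. By (4), Left must reply in $A_4$. The set then becomes $[1,2]$, $[1,3]$ or $[2,3]$, and she fails by (b).

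3. From $P_4+\langle[1,3],2\rangle$, play $A_3\to N_2$, reaching $P_4+A_1$. Left's replies lead to $P_4$, $t$ or $\langle[1],3\rangle$. None is $\ge0$.

4. From $P_4+\langle[2,3],1\rangle$, play $A_2\to A_1$, reaching $P_4+\langle[1,3],1\rangle$. By (4), Left must reply in $A_3$. The word becomes $\langle[1,2],1\rangle$, $\langle\emptyset,2\rangle$ or $\langle[1],3\rangle$, and she fails by (b).

5. From $P_4+A_6$, play $A_6\to N_5$. A Left reply in $N_5$ leaves $P_4$ plus a word with set $[4]$, $[1,3]$ or $\emptyset$, and fails by (b). A reply in $P_4$ leaves $N_5+\langle[1],2\rangle$ or $N_5+\langle\emptyset,3\rangle$. Right then plays $N_5\to N_2+N_2=0$, and the remaining word is not winning, by (d). ∎

## 6. Positions with two large $P$'s

### Right's strategy

Right keeps one large piece $P_j$ with $j\not\equiv4\pmod5$ on the board and always plays in the other large $P$.

**Proposition 9.** Let $j\ge5$ with $j\not\equiv4\pmod5$, and let $W=\langle K,z\rangle$.

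(a) If $i\ge4$, then $P_i+P_j+W\not\ge0$.

(b) If $\max K\ge3$, then $P_j+W$ is not winning.

*Proof.* We prove both parts, for all $j$, by induction on weight.

(a) Right can replace $P_i$ by $A_{i-1}+t$ or by $A_1+A_{i-2}+t$. For one of these choices, the set of the resulting word contains $i-1\ge3$. Apply (b).

(b) A regular Left move in $W$ leads to $P_j+P_u+W'$ for some word $W'$ and some $u\ge0$. It fails by Proposition 8(c) if $u\le3$, and by (a) if $u\ge4$.

Now consider $P_j\to P_u+P_v$ with $u\le v$. If $u\le3$, then $P_u+W$ is a word whose set still has maximum at least 3, so the move fails by (4). If $u\ge4$, then $u$ and $v$ are not both 4 modulo 5, because $u+v+1=j$. So the move fails by (a). ∎

### Left's strategy

Let $V$ be the vector space over $\mathbb F_2$ with basis $c,d,e$. Define $\psi:\mathbb Z_{\ge0}\to V$ by

$$\psi(0)=\psi(1)=0,\qquad\psi(2)=\psi(3)=c,\qquad\psi(4)=d,\qquad\psi(k+5)=\psi(k)+c.$$

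It has two properties:

$$u+v+2=5r\ \Longrightarrow\ \psi(u)+\psi(v)=rc,\tag{5}$$

$$\psi(k)+\psi(k+2)\ne d.\tag{6}$$

For (5), it suffices to check $(u,v)=(0,3),(1,2),(4,4)$. The left side of (6) has period 5, with values $c,\ c,\ c+d,\ 0,\ c+d$.

Call the pieces $P_{5r-1}$, $r\ge1$, *reserves*. A position is *tame* if it is a sum of reserves, pieces $A_k$, and copies of $x$ and $t$. Let $h$ be its number of reserves. Define $\varphi\in V$ by adding over its summands, with

$$\varphi(A_k)=\psi(k),\qquad\varphi(x)=e,\qquad\varphi(t)=0,\qquad\varphi(P_{5r-1})=rc.$$

The cancellations $2A_k=0$, $2x=t$ and $2t=0$ preserve $\varphi$. For $u\le3$, the word that replaces $P_u$ or $N_u$ has $\varphi=e$ if $u=1$, and $\varphi=0$ otherwise. Define the *level* of a tame position by

$$\lambda=\begin{cases}h&\text{if }\varphi=0,\\ h-2&\text{if }\varphi=d+e,\\ h-1&\text{otherwise.}\end{cases}$$

**Proposition 10.** A tame position of even weight with $\lambda\ge2$ is $\ge0$. A tame position of odd weight with $\lambda\ge1$ is winning.

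*Proof.* Induct on weight. The positions in question contain a reserve, so their weight is positive.

**Even weight.** Right has three kinds of regular move.

*(i) A move in a reserve.* This is $P_{5r-1}\to A_u+A_v+t$ with $u+v+2=5r$. By (5), $\varphi$ is unchanged. The level drops by 1, so the result is winning.

*(ii) A move in $x$, or $A_k\to N_u+A_v$ with $u\le3$.* The result is tame, with the same $h$. The change in $\varphi$ is $e$, or is $e+\psi(v)+\psi(v+2)$, or has no $e$-component. By (6) it is not $d+e$.

If $h=2$, then $\varphi$ was 0, so the new level is at least 1. If $h\ge3$, the new level is at least 1 in any case. So the result is winning.

*(iii) A move $A_k\to N_u+A_v$ with $u\ge4$.* Left replies $N_u\to A_i+A_j+t$, choosing $i+j=u-1$ so that

$$\psi(i)+\psi(j)+\psi(v)=\psi(k).$$

If $u=4$, then $k=v+5$, and $(i,j)=(0,3)$ works. If $u\ge5$, choose $i\in\{0,\dots,4\}$ with $i+v+2=5r$ for some $r$. Then $j=u-1-i=k-5r\ge0$, and (5) gives the required equation.

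The resulting position is tame, of smaller even weight, with the original $h$ and $\varphi$. It is $\ge0$ by induction.

**Odd weight.** Suppose that one of the moves

$$A_k\to P_4+A_{k-5}\quad(k\ge5),\qquad P_{5r-1}\to P_4+P_{5(r-1)-1}\quad(r\ge2)$$

is available. It preserves $\varphi$ and raises $h$ by 1, so it leads to a position $\ge0$ by induction.

Otherwise, after cancellation, the position is $hP_4+W$. Here $W=\langle K,z\rangle$ has odd weight and $K\subseteq\{1,2,3,4\}$.

*Suppose $h\ge3$.* Left plays $A_4\to A_3$ if $4\in K$, and any regular move in $W$ otherwise. Afterwards $\varphi$ has no $d$-component, so $\lambda\ge h-1\ge2$.

*Suppose $h=2$.* Then $\varphi=\varphi(W)\ne d+e$. In each of the seven cases, one of the following moves is available, and it makes $\varphi=0$ and $\lambda=2$.

| $\varphi$ | Left's move |
|---|---|
| $d$ | $A_4\to P_3$ |
| $c+d$ | $A_4\to A_3$ |
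| $c+d+e$ | $A_4\to x+A_2$ |
| $c$ | $A_2\to A_1$ or $A_3\to P_2$ |
| $c+e$ | $A_2\to x$ or $A_3\to x+A_1$ |
| $e$ | $x\to0$ |
| $0$ | $A_1\to0$ or $A_3\to A_2$ |

In the first six rows, availability follows from the value of $\varphi$. In the last row, $W$ has odd weight and contains no $x$, so it contains $A_1$ or $A_3$.

*Suppose $h=1$.* Then $\varphi=0$, so $\varphi(W)=c$. Since the weight is odd, $K$ is $[3]$ or $[1,2]$, and $z\in\{0,2\}$.

If $z=2$, Left reaches $P_4+A_2+t$ by $A_3\to A_2$ or $A_1\to0$. If $z=0$, she reaches $P_4+A_1+x$ by $A_3\to x+A_1$ or $A_2\to x$. Both positions are $\ge0$ by Lemma 6. ∎

**Corollary 11.** The piece $P_k$ is winning if and only if $k\in\{1,5,7\}$ or $k\equiv9\pmod{10}$.

*Proof.* The piece is winning exactly when $P_i+P_j\ge0$ for some $i\le j$ with $i+j=k-1$. By Lemma 4 this requires $k$ odd.

If $i\le3$, Proposition 8 shows that the only such pairs are $(0,0)$, $(2,2)$ and $(3,3)$. They give $k=1,5,7$.

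If $i\ge4$, Proposition 9(a) forces $i\equiv j\equiv4\pmod5$. Then $k\equiv4\pmod5$, and so $k\equiv9\pmod{10}$.

Conversely, let $k=10s+9$. Left moves to $P_4+P_{10s+4}$. This position is tame and has even weight, with $h=2$ and $\varphi=c+(2s+1)c=0$. It is $\ge0$ by Proposition 10. ∎

## 7. Proofs of the main results

**Proof of Theorem 2.** By Proposition 7, the normalisation of $G$ equals $W=\langle K,z\rangle$. Hence $L(G)=2L(W)$, and $L(W)\in\{0,1,2\}$ by Lemma 4.

Since $W=-W$, we have $L(W)=0$ exactly when $W\ge0$. By Proposition 8(a), this means $(K,z)=(\emptyset,0)$. By Proposition 8(d), $L(W)=2$ exactly when $K\in F_z$. ∎

**Proof of Theorem 1.**

*Even $n$.* Apply Theorem 2 to a single segment. The score 0 does not occur. The only singleton in $F_0$ is $[1]$. The singletons in $F_2$ are $\alpha_3=[3]$, $\beta_5=[5]$ and $\gamma_7=[7]$. These give the exceptions $n=4,14,22,30$.

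*The case $n=4k+1$, $k\ge1$.* Here $Z_n=P_k$. No piece $N_\ell$ is winning, since every Left move in it leads to a word with $z=2$, which is not $\ge0$.

For odd $k$, Lemma 4 therefore gives $R(P_k)=-L(N_k)=-1$. Moreover $L(P_k)=2$ in the cases of Corollary 11, and $L(P_k)=1$ otherwise.

For even $k$, Proposition 8 gives $P_k\not\ge0$, so $R(P_k)=-1$. Right can move from $N_k$ to $N_{k-1}$, which is not winning. So $N_k\not\ge0$, and $L(P_k)=-R(N_k)=1$.

By (2), $L(S_n)=1$ always. Also $R(S_n)=-3$, except that $R(S_n)=-5$ when $k\in\{1,5,7\}$ or $k\equiv9\pmod{10}$. These are the orders $n\in\{5,21,29\}$ and $n\equiv37\pmod{40}$.

*The case $n=4k+3$.* Here $Z_n=Q_k$. Its Right options are those in (3), also for $k=0$. We have $L(A_i+A_j)\ge0$, with equality if $i=j$. One of $k-1,k$ is even, so Right can choose $i=j$. Thus $R(Q_k)=-2$.

We have $L(Q_0)=1$. For $k\ge1$, (3) gives $L(Q_k)\ge2+R(Q_{k-1})=0$. One of the two upper bounds on $Q_k$ in Proposition 7 has even weight, so $L(Q_k)\le1$. Both $Q_1$ and $Q_2$ are at most $P_2+t=0$, so $L(Q_1)=L(Q_2)=0$.

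Let $k\ge3$. Left can score 2 and move to $P_2+Q_{k-3}=t+Q_{k-3}$. Right has two kinds of reply.

- A reply in $t$ yields $-1+L(Q_{k-3})\ge-1$.
- A reply in $Q_{k-3}$ yields $-2+L(A_i+A_j+t)$. The position $A_i+A_j+t$ is its own negative, and it is not $\ge0$ by Proposition 8(a). So its Left score is at least 1, and this reply also yields at least $-1$.

Hence $L(Q_k)=1$ for $k\ge3$. By (2), $L(S_n)=3$ always. Also $R(S_n)=-3$, except that $R(S_7)=R(S_{11})=-1$. ∎

**Proof of Corollary 3.** Every first move of Left on the cycle scores 3 and leaves $-S_{n-3}$. The Left score is therefore $3-L(S_{n-3})$, and Theorem 1 applies. ∎
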